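\documentclass[hidelinks, 11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}

\title[Viazovska's inequalities via Cauchy--Schwarz]{Viazovska's modular form inequalities via Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F11, 26D15, 33E05}
\keywords{Eisenstein series, theta constant, Weierstrass elliptic function, Cauchy--Schwarz inequality, sphere packing}

\begin{document}

\begin{abstract}
Viazovska's solution of the sphere packing problem in dimension $8$ depends on two inequalities that compare a quasimodular form with a modular form. We prove the harder of the two by writing $E_2E_4-E_6$ as an elliptic integral and applying the Cauchy--Schwarz inequality once. The proof uses no numerical estimates, case distinctions or asymptotics.
\end{abstract}

\maketitle

\section{Introduction}

No sphere packing in $\mathbb{R}^8$ is denser than the $E_8$ lattice packing. Viazovska \cite{viazovska} established this by constructing a function for which the linear programming bound of Cohn and Elkies \cite{cohn-elkies} is sharp. The sign conditions required of that function and of its Fourier transform come down to two inequalities on the imaginary axis. This note gives a short proof of them.

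To state the inequalities, write $q=e^{\pi i z}$ for $z$ in the upper half plane, and $\sigma_k(n)=\sum_{d\mid n}d^k$. The Eisenstein series and theta constants that we need are
\begin{align*}
E_2(z)&=1-24\sum_{n\ge1}\sigma_1(n)q^{2n}, & \theta_2(z)&=\sum_{n\in\mathbb{Z}}q^{(n+1/2)^2},\\
E_4(z)&=1+240\sum_{n\ge1}\sigma_3(n)q^{2n}, & \theta_3(z)&=\sum_{n\in\mathbb{Z}}q^{n^2},\\
E_6(z)&=1-504\sum_{n\ge1}\sigma_5(n)q^{2n}, & \theta_4(z)&=\sum_{n\in\mathbb{Z}}(-1)^nq^{n^2}.
\end{align*}
Viazovska's construction uses the forms
\[
\phi_0=1728\,\frac{(E_2E_4-E_6)^2}{E_4^3-E_6^2},
\qquad
\psi_I=128\left(\frac{\theta_3^4+\theta_4^4}{\theta_2^8}+\frac{\theta_4^4-\theta_2^4}{\theta_3^8}\right)
\]
in the two combinations
\[
A(t)=-t^2\phi_0(i/t)-\frac{36}{\pi^2}\psi_I(it),
\qquad
B(t)=-t^2\phi_0(i/t)+\frac{36}{\pi^2}\psi_I(it).
\]

\begin{thm}[Viazovska]
\label{thm:main}
For every $t>0$,
\begin{align}
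A(t)&<0, \tag{V1}\label{V1}\\
B(t)&>0. \tag{V2}\label{V2}
\end{align}
\end{thm}

The difficulty lies in \eqref{V2}. Viazovska verified the theorem by computer, using truncated expansions and interval arithmetic. Romik \cite{romik} found a proof that can be checked by hand. He treats $t\le1$ and $t\ge1$ separately, determines the signs of the Fourier coefficients of several auxiliary functions, and ends with numerical comparisons involving $\pi$, $e^\pi$ and $\Gamma(1/4)$.

The simplest earlier proof that we know of is due to Lee \cite{lee}, and was adopted by the project to formalize Viazovska's work \cite{lean}. Lee avoids numerics by showing that the ratio of the two terms of $B(t)$ is monotone. To do so, he derives a second-order differential equation for each of the two forms, and determines the sign of their Wronskian from a positivity principle for Serre derivatives. He then computes the limit of the ratio at a cusp. His method also applies in dimension $24$, which we do not consider.

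Our proof works with one value of $t$ at a time. Up to a constant factor, $E_2E_4-E_6$ is the area enclosed by the oval of the real cubic curve $y^2=w(\theta_2^4-w)(\theta_3^4-w)$. The Cauchy--Schwarz inequality bounds the square of this area by a product of two elementary integrals. The resulting bound cancels exactly two of the three positive terms that make up $\psi_I$, and the third term gives the stronger statement
\begin{equation}
\label{eq:strong}
B(t)\ \ge\ \frac{23040}{\pi^2}\cdot\frac{\theta_4(it)^4}{\theta_3(it)^8}\ >\ 0\qquad(t>0).
\end{equation}
We take for granted only the classical identities \eqref{eq:jacobi}--\eqref{eq:inversion}, which Romik and Lee also use, and the textbook properties of the Weierstrass $\wp$-function listed in Section~\ref{sec:area}. The area formula is proved below, but it is a period evaluation of a well-known kind (compare \cite{grosset-veselov} and \cite[Example~2.24 and Remark~2.25]{li-zhou}), and we claim no novelty for it. What appears to be new is its combination with Cauchy--Schwarz to prove \eqref{V2}.

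\section{Proof of \eqref{V1}}

The argument in this section is essentially Romik's \cite[Section~2]{romik}, with $\psi_I$ written in the form used by Lee \cite[Section~2]{lee}. We need the identities
\begin{gather}
\theta_3^4=\theta_2^4+\theta_4^4,
\qquad
E_4^3-E_6^2=\tfrac{27}{4}(\theta_2\theta_3\theta_4)^8,
\label{eq:jacobi}\\
E_2E_4-E_6=720\sum_{n\ge1}n\sigma_3(n)q^{2n},
\label{eq:ramanujan}\\
(\theta_2^4,\theta_3^4,\theta_4^4)(-1/z)=-z^2\,(\theta_4^4,\theta_3^4,\theta_2^4)(z).
\label{eq:inversion}
\end{gather}
See \cite[pp.~28, 29, 49]{zagier} for \eqref{eq:jacobi} and Ramanujan's formula \eqref{eq:ramanujan}, and \cite[pp.~996--997]{viazovska} for the theta inversion law \eqref{eq:inversion}.

For the rest of the proof, fix $t>0$ and take $z=i/t$, so that $0<q<1$. Put
\[
a=\theta_2(z)^4,\quad b=\theta_4(z)^4,\quad c=\theta_3(z)^4=a+b,\quad D=E_2(z)E_4(z)-E_6(z).
\]
These are real numbers, and \eqref{eq:inversion} reads
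\begin{equation}
\label{eq:at-it}
\theta_2(it)^4=b/t^2,\qquad \theta_3(it)^4=c/t^2,\qquad \theta_4(it)^4=a/t^2.
\end{equation}
The series for $\theta_2$ has positive terms on the imaginary axis, so $a>0$ and, by \eqref{eq:at-it}, $b>0$. Substituting \eqref{eq:jacobi} and \eqref{eq:at-it} into the definitions of $\phi_0$ and $\psi_I$ gives
\begin{align}
\phi_0(i/t)&=\frac{256\,D^2}{(abc)^2},
\label{eq:phi}\\
\psi_I(it)&=128\,t^2\left(\frac{2a+b}{b^2}+\frac{a-b}{(a+b)^2}\right)
=128\,t^2\,\frac{2a^3+5a^2b+5ab^2}{(bc)^2}.
\label{eq:psi}
\end{align}
Hence $\phi_0(i/t)\ge0$ and $\psi_I(it)>0$, and so $A(t)<0$. \qed

\section{Proof of \eqref{V2}}

By \eqref{eq:phi} and \eqref{eq:psi},
\begin{equation}
\label{eq:B}
B(t)=\frac{4608\,t^2}{\pi^2(abc)^2}\left(2a^5+5a^4b+5a^3b^2-\frac{\pi^2}{18}D^2\right).
\end{equation}
We will show that the integral
\[
J=\int_0^a\sqrt{w(a-w)(c-w)}\,dw
\]
satisfies
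\begin{align}
J^2&\le\frac{8}{225}\,(2a^5+5a^4b), \tag{V2-I}\label{V2I}\\
J&=\frac{2\pi}{45}\,D. \tag{V2-II}\label{V2II}
\end{align}
Together these give
\[
\frac{\pi^2}{18}D^2=\frac{225}{8}J^2\le 2a^5+5a^4b,
\]
so the last factor in \eqref{eq:B} is at least $5a^3b^2$. Therefore
\[
B(t)\ge\frac{23040}{\pi^2}\cdot\frac{t^2a}{c^2}>0.
\]
In view of \eqref{eq:at-it}, this is \eqref{eq:strong}, which contains \eqref{V2}. It remains to prove the two statements about $J$.

\subsection{Proof of \eqref{V2I}}

The integrand of $J$ is the geometric mean of $\sqrt w\,(a-w)$ and $\sqrt w\,(c-w)$. Since $c-w=(a-w)+b$, the Cauchy--Schwarz inequality yields
\begin{align*}
J^2&\le\int_0^a\sqrt w\,(a-w)\,dw\cdot\int_0^a\sqrt w\,(c-w)\,dw\\
&=\frac{4}{15}a^{5/2}\left(\frac{4}{15}a^{5/2}+\frac23a^{3/2}b\right)
=\frac{8}{225}\,(2a^5+5a^4b),
\end{align*}
which is \eqref{V2I}. \qed

\subsection{Proof of \eqref{V2II}}
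\label{sec:area}

Let $\wp$ be the Weierstrass function of the lattice $\mathbb{Z}+\mathbb{Z}z$, and let $e_1,e_2,e_3$ be its values at the half-periods $\frac12$, $\frac{1+z}{2}$, $\frac z2$, respectively. We use the following standard facts (see \cite[Chapter~1]{apostol} and \cite[Eqs.~23.6.2--23.6.4]{dlmf}). Modulo the lattice, the derivative
\[
\wp'(u)=-2\sum_{m,k\in\mathbb{Z}}(u+mz+k)^{-3}
\]
vanishes only at the three half-periods, and
\[
(\wp')^2=4(\wp-e_1)(\wp-e_2)(\wp-e_3),\qquad e_2-e_3=\pi^2a,\qquad e_1-e_3=\pi^2c.
\]
For real $x$, define $W(x)=\pi^{-2}\big(\wp(x+z/2)-e_3\big)$. Then $W$ is smooth, $W'$ has no zero in $(0,\frac12)$, and
\begin{equation}
\label{eq:W}
W(0)=0,\qquad W(\tfrac12)=a,\qquad (W')^2=4\pi^2\,W(a-W)(c-W).
\end{equation}
We compute $\int_0^{1/2}W'(x)^2\,dx$ in two ways.

First we expand $W'$ in a Fourier series. The function $S(v)=\sum_{k\in\mathbb{Z}}(v+k)^{-3}$ is odd, and it is half the second derivative of $\pi\cot\pi v$. For $\operatorname{Im}v>0$ we have $\pi\cot\pi v=-\pi i-2\pi i\sum_{n\ge1}e^{2\pi inv}$, and so $S(v)=4\pi^3i\sum_{n\ge1}n^2e^{2\pi inv}$. Pairing $m$ with $-m-1$ in the series for $\wp'$, we get
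\begin{align}
W'(x)&=-\frac{2}{\pi^2}\sum_{m\ge0}\Big(S\big((m+\tfrac12)z+x\big)-S\big((m+\tfrac12)z-x\big)\Big)\nonumber\\
&=16\pi\sum_{m\ge0}\sum_{n\ge1}n^2q^{(2m+1)n}\sin 2\pi nx
=16\pi\sum_{n\ge1}\frac{n^2q^n}{1-q^{2n}}\sin 2\pi nx.
\label{eq:fourier}
\end{align}
These series converge absolutely and uniformly. The functions $\sin2\pi nx$ are orthogonal on $[0,\frac12]$, each with squared norm $\frac14$, so
\begin{equation}
\label{eq:first}
\int_0^{1/2}W'(x)^2\,dx
=64\pi^2\sum_{n\ge1}\frac{n^4q^{2n}}{(1-q^{2n})^2}
=64\pi^2\sum_{m,n\ge1}mn^4q^{2mn}
=\frac{4\pi^2}{45}\,D.
\end{equation}
The last step is \eqref{eq:ramanujan}, because $\sum_{mn=N}mn^4=N\sigma_3(N)$.

Second, \eqref{eq:fourier} shows that $W'$ is real. It has no zero in $(0,\frac12)$, and $W(0)=0<a=W(\frac12)$, so it is positive on that interval. By \eqref{eq:W}, the substitution $w=W(x)$ now gives
\begin{equation}
\label{eq:second}
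\int_0^{1/2}W'(x)^2\,dx=\int_0^a2\pi\sqrt{w(a-w)(c-w)}\,dw=2\pi J.
\end{equation}
Comparing \eqref{eq:first} with \eqref{eq:second} proves \eqref{V2II}, and with it Theorem~\ref{thm:main}. \qed

\medskip
\noindent\textit{Remark.}
Lee's limit computation \cite{lee} shows that the constant $36/\pi^2$ in \eqref{V2} cannot be decreased. The Cauchy--Schwarz inequality reaches this sharp constant because the two functions to which it is applied coincide in the degenerate case $c=a$. This case corresponds to $t\to\infty$, where $c/a=\theta_3(it)^4/\theta_4(it)^4\to1$.

\end{document}
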